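\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbS}{{\mathbb S}}
\newcommand{\bbW}{{\mathbb W}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bfW}{{\mathbf W}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\vs}{{\varsigma}}
\newcommand{\al}{{\alpha}}
\newcommand{\Gam}{{\Gamma}}
\newcommand{\La}{{\Lambda}}
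\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{Limit theorems for signatures of growing order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a strong moment invariance principle for normalized iterated sums and integrals $\bbS_N^{(\nu)}$ in which the order $\nu$ may grow as a power of $N$. The underlying stationary process is bounded, $d$-dimensional with $d\ge2$, and exponentially well approximated by exponentially $\psi$-mixing $\sigma$-algebras. Under an explicit bound on its area correction, we couple it with a Brownian motion so that all orders up to $\nu$ are approximated, uniformly in time, with relative $L^2$ error $O(\nu N^{-1/2+\ve})$. The bound on the area correction always holds for independent sequences and martingale differences, and for any process in our class once this correction is subtracted. Thus the invariance principle reaches the order $N^{1/2-\ve}$. It fails at the order $N^{1/2}$ for the iterated sums of every independent sequence, and in dimension one it can fail already at the order $N^{1/3}$.
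\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Let $\xi(k)$, $k\in\bbZ$, be a centered stationary sequence in $\bbR^d$. Its signature is the family of iterated sums
\[
\Sigma^{(\nu)}(t)=\sum_{0\le k_1<\dots<k_\nu<[t]}\xi(k_1)\otimes\cdots\otimes\xi(k_\nu),\qquad\nu=1,2,\dots,
\]
and in continuous time the sums become iterated integrals. Under weak dependence $\bbS_N^{(\nu)}(t)=N^{-\nu/2}\Sigma^{(\nu)}(Nt)$ converges in law to an iterated Brownian integral with a drift correction $\Gam$ (see \cite{BFH}, \cite{KM}, \cite{CFKMZ}). Almost sure approximations were obtained in \cite{FK} and \cite{Ki2}. Kifer \cite{Ki} constructed a coupling with versions $\bbW_N^{(\nu)}$ of the limit for which, for each fixed $\nu$, a moment of the variational norm of $\bbS_N^{(\nu)}-\bbW_N^{(\nu)}$ is $O(N^{-\ve_\nu})$. The exponent $\ve_\nu>0$ given by his proof decays at least exponentially in $\nu$.

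These theorems concern finitely many orders, whereas the signature consists of all of them. We ask how far into the signature of $N$ observations the Brownian behavior persists. Since $E|\bbW_N^{(\nu)}(1)|^2$ is roughly $\La^\nu/\nu!$, an absolute bound on the error says nothing when $\nu$ is large. The error has to be compared with the size of the object approximated. An argument which loses a constant factor at each order can then reach only $\nu=O(\log N)$.

Our main result is that for $d\ge2$, under the assumptions of Section \ref{sec2}, there is a coupling for which
\begin{equation}\label{1.1}
\Big\|\sup_{0\le t\le1}|\bbS_N^{(j)}(t)-\bbW_N^{(j)}(t)|\Big\|_2\le C_\ve\,\frac{\nu N^\ve}{\sqrt N}\,\|\bbW_N^{(j)}(1)\|_2,\qquad j=1,\dots,\nu,
\end{equation}
whenever $\nu\le N^{1/2-\ve}$. The constant depends neither on $\nu$ nor on $N$. For independent sequences the relative error stays away from zero under every coupling once $\nu\ge c\sqrt N$. So the critical order is $N^{1/2+o(1)}$.

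This is a multidimensional phenomenon. For the polygonal path of a skewed random walk on the line the approximation already fails at $\nu\asymp N^{1/3}$, while for an isotropic walk in the plane it holds up to $N^{1/2-\ve}$. Here is an informal explanation. The third cumulant perturbs a tensor of order $\nu$ by inserting three factors at any of about $\nu$ places, and each insertion has relative size $(\nu/N)^{1/2}$. If $d=1$ the insertions add up to $\nu^{3/2}N^{-1/2}$. If $d\ge2$ insertions at distant places are nearly orthogonal, and their sum has size $\nu N^{-1/2}$.

Growing orders have been studied in the scalar case, where $\Sigma^{(\nu)}$ is an elementary symmetric polynomial; see \cite{MS}, \cite{EH} and \cite{Maj}, all for independent variables. The general invariance principle for multilinear polynomials \cite{MOO} has constants exponential in the degree. High orders of the Brownian signature itself were studied in \cite{BG}. The recent paper \cite{ABPR} compares the Brownian signature with that of its own polygonal interpolation uniformly in the truncation level. Its bounds are absolute ones, for linear functionals with controlled coefficients, and no coupling is involved. For $\nu=1$, couplings of weakly dependent vector sequences with error $N^{-1/2+\ve}$ were recently obtained in \cite{LW}. We are not aware of an earlier invariance principle for multidimensional signatures of polynomially growing order, even for independent sequences.

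The proof has two parts. First, we cut time into blocks of length slightly less than $N/\nu$ and couple the low orders on each block at a nearly optimal rate. For this we transport one law to the other along a Gaussian interpolation, as in \cite{OV} and \cite{Bon}. We choose the velocity field by a dyadic decomposition in the spirit of \cite{KMT}; a dyadic coupling of areas appears in \cite{Dav}. Secondly, we multiply the blocks. Second moments of the product are governed by an operator on partial contractions of two tensors, and for $d\ge2$ contractions which are out of alignment are exponentially damped. This allows us to amplify the coupling error by a large complex factor without changing the size of the product. Cauchy's formula then gives (\ref{1.1}).

Our moment and mixing assumptions are stronger than those of \cite{Ki}, and we use supremum rather than variational norms. We do not treat suspension flows. If the correction $\Gam$ is large and is not subtracted, we obtain (\ref{1.1}) only for $\nu=o(\log N)$; see Remark \ref{rem2.4}.

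The results are stated in Section \ref{sec2}. Section \ref{sec3} contains moment estimates and the analysis of the operator just mentioned. The coupling on one block is constructed in Section \ref{sec4}, and the blocks are multiplied in Section \ref{sec5}. The lower bounds are proved in Section \ref{sec6}.

\section{Preliminaries and main results}\label{sec2}

\subsection{The setup}
Let $\cT$ be the algebra of series $x=x^{(0)}+x^{(1)}+\cdots$ with $x^{(j)}\in(\bbR^d)^{\otimes j}$. We call $x^{(j)}$ the $j$-th level of $x$ and write $xy$ for the tensor product. Each level carries the Euclidean norm $|\cdot|$. Matrices are identified with elements of the second level, so $|\Gam|$ is the Hilbert--Schmidt norm of $\Gam$, while $\|\Gam\|$ is its operator norm. For random tensors $\|X\|_q=(E|X|^q)^{1/q}$.

To treat sums and integrals together we consider a stationary sequence
\[
g(k)=1+\xi(k)+g^{(2)}(k)+g^{(3)}(k)+\cdots\in\cT,\qquad k\in\bbZ,
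\]
and $\sigma$-algebras $\cF_{k,l}$ which increase with the interval $[k,l]$. We assume that there are $K,c>0$ such that for all $k$, all $j\ge1$ and all sufficiently large $n$,
\begin{equation}\label{2.1}
E\xi(k)=0,\quad|g^{(j)}(k)|\le K^j,\quad|g^{(j)}(k)-E(g^{(j)}(k)|\cF_{k-n,k+n})|\le K^je^{-cn}
\end{equation}
and
\begin{equation}\label{2.2}
|P(A\cap B)-P(A)P(B)|\le e^{-cn}P(A)P(B),\quad A\in\cF_{-\infty,k},\ B\in\cF_{k+n,\infty}.
\end{equation}
The correlations of $\xi$ then decay exponentially. Set
\[
\vs=\sum_{k\in\bbZ}E\,\xi(0)\otimes\xi(k),\qquad\Gam=Eg^{(2)}(0)+\sum_{k\ge1}E\,\xi(0)\otimes\xi(k).
\]
We assume throughout that $\vs$ is invertible.

For an interval $A$ of integers let $g_A$ be the product of the $g(k)$, $k\in A$, in increasing order. The signature is $\Sigma(t)=g_{[0,[t])}\,r(t)$. Here $r(t)$ accounts for an incomplete step. It is any right continuous process with $r^{(0)}=1$, $|r^{(j)}(t)|\le K^j$ and $r(t)=1$ at integer times.

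Given a Brownian motion $\cW$ with covariance matrix $\vs$, let $\bfW(s,t)\in\cT$, $t\ge s$, solve the It\^o equation
\[
d\bfW(s,t)=\bfW(s,t)\,(d\cW(t)+\Gam dt),\qquad\bfW(s,s)=1,
\]
and write $\bfW(t)=\bfW(0,t)$. For $0\le t\le1$ put
\[
\bbS_N^{(j)}(t)=N^{-j/2}\Sigma^{(j)}(Nt),\qquad\bbW_N^{(j)}(t)=N^{-j/2}\bfW^{(j)}(Nt).
\]
The processes $\bbW_N^{(j)}$ are those of \cite{Ki}, and their law does not depend on $N$. Finally, let
\[
\tau=\operatorname{tr}\vs,\qquad\rho=\|\vs\|+2|\Gam|,\qquad a_n=n!\,E|\bfW^{(n)}(1)|^2.
\]

\subsection{Main results}
The first theorem holds for every $d$ and every $\Gam$.

\begin{theorem}\label{thm2.1}
Let $\La>\rho$ satisfy $\sup_na_n\La^{-n}<\infty$. For every $\ve\in(0,1/2)$ there is $C_\ve$ with the following property. For all $N\ge1$ and $1\le\nu\le N^{1/2-\ve}$ the process $\Sigma$ can be coupled with $\cW$ so that
\begin{equation}\label{2.3}
E\sup_{0\le t\le1}|\bbS_N^{(j)}(t)-\bbW_N^{(j)}(t)|^2\le C_\ve\,\nu^2N^{2\ve-1}\,\frac{\La^j}{j!},\qquad j=1,\dots,\nu.
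\end{equation}
\end{theorem}

The next theorem gives conditions under which $\La^j/j!$ is the true size of $E|\bbW_N^{(j)}(1)|^2$.

\begin{theorem}\label{thm2.2}
Suppose that one of the following conditions holds:
\begin{itemize}
\item[(A)] $\operatorname{tr}\vs>\|\vs\|+4|\Gam|$;
\item[(B)] $\vs$ and $\Gam$ have nonnegative entries in some orthonormal basis, and $(\operatorname{tr}\vs)^2>\|\vs\|^2+4\|\vs\||\Gam|$.
\end{itemize}
Then $a_n\La^{-n}$ has a positive finite limit for some $\La>\rho$. Moreover, for all $N\ge1$ and $1\le\nu\le N^{1/2-\ve}$ there is a coupling for which (\ref{1.1}) holds.
\end{theorem}

In particular, let $\nu\le N^{1/2-\ve}$ for some $\ve>0$. Then the $L^2$ Wasserstein distance between the laws of $\bbS_N^{(\nu)}$ and $\bbW_N^{(\nu)}$, divided by $\|\bbW_N^{(\nu)}(1)\|_2$, tends to zero. This range is essentially the largest possible.

\begin{theorem}\label{thm2.3}
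Let the $\xi(k)$ be independent.

(i) If $g(k)=1+\xi(k)$, then for all $\nu,N$ and under every coupling
\[
\|\bbS_N^{(\nu)}(1)-\bbW_N^{(\nu)}(1)\|_2\ge\big(1-e^{-\nu(\nu-1)/4N}\big)\|\bbW_N^{(\nu)}(1)\|_2.
\]

(ii) Let $d=1$, $g(k)=\exp\xi(k)$, $E\xi^2(0)=1$ and $\varkappa=E\xi^3(0)$. If $\nu N^{-1/3}\to\lambda\in(0,\infty)$, then
\[
\frac{E|\bbS_N^{(\nu)}(1)|^2}{E|\bbW_N^{(\nu)}(1)|^2}\longrightarrow\cosh\frac{\varkappa(2\lambda)^{3/2}}6 .
\]
So if $\varkappa\ne0$ the relative error stays away from zero under every coupling.
\end{theorem}

The power of $N$ in (\ref{1.1}) is also optimal up to $N^\ve$. Indeed, for a lattice walk $\bbS_N^{(1)}(1)$ lies in $N^{-1/2}\bbZ^d$, and the distance from a Gaussian vector to this set has order $N^{-1/2}$.

\subsection{Examples}
Assumptions (\ref{2.1}) and (\ref{2.2}) hold for bounded independent sequences and for functions of finite irreducible aperiodic Markov chains. They also hold for centered H\"older observables of topologically mixing subshifts of finite type and of mixing basic sets of Axiom A diffeomorphisms, with respect to Gibbs measures \cite{Bow}. There are three natural choices of $g$.

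\emph{Iterated sums.} Take $g(k)=1+\xi(k)$ and $r=1$. If the $\xi(k)$ are independent, or are martingale differences, then $\Gam=0$ and (A) holds for every $d\ge2$. In general $|\Gam|\le\sqrt d\,\|\Gam\|$. So (A) holds whenever $d$ is large compared with bounds on $\|\vs\|$, $\|\vs^{-1}\|$ and $\|\Gam\|$.

\emph{Centered iterated sums.} Take $g(k)=1+\xi(k)-\Gam_0$, where $\Gam_0=\sum_{k\ge1}E\,\xi(0)\otimes\xi(k)$. The second level of $\Sigma(n)$ is then the double iterated sum minus its asymptotic mean $n\Gam_0$. Here $\Gam=0$, so Theorem \ref{thm2.2} applies to every sequence $\xi$ in our class with $d\ge2$.

\emph{Iterated integrals.} For a bounded stationary process in continuous time, let $g(k)$ and $r(t)$ be the series of its iterated integrals over $[k,k+1]$ and $[[t],t]$. The exponential mixing and approximation conditions in continuous time imply (\ref{2.1}) and (\ref{2.2}). The signature of the polygonal path with steps $\xi(k)$ corresponds to $g(k)=\exp\xi(k)$. For independent steps, and for reversible processes in continuous time, $\Gam=\vs/2$ and $\bfW$ is the Stratonovich signature. If, in addition, $\vs$ is a multiple of the identity, then (B) reads $d^2>1+2\sqrt d$, which is true for all $d\ge2$.

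\begin{remark}\label{rem2.4}
We will see that $\tau^n\le a_n\le(\tau+2|\Gam|)^n$. Hence for arbitrary $d$ and $\Gam$, Theorem \ref{thm2.1} gives (\ref{1.1}) along any sequence $\nu=o(\log N)$. Theorem \ref{thm2.3}(ii) shows that Theorem \ref{thm2.2} needs some hypothesis. We do not know whether $d\ge2$ alone is enough. Nor do we know whether a different normalization of $\bbS_N^{(\nu)}$ can extend the approximation beyond $\sqrt N$.
\end{remark}

\section{Auxiliary estimates}\label{sec3}

\subsection{General estimates}
Theorem \ref{thm2.1} is trivial for bounded $N$, so $N$ will be large. Put $\ell=[\log^2N]$, and let $O(N^{-\infty})$ denote a quantity which is $O(N^{-A})$ for every $A$. We write $X\prec a$ if $\|X\|_q\le C_{q,\eta}N^\eta a$ for all $q\ge1$ and $\eta>0$, uniformly in all parameters which are not declared fixed. Such bounds can be added and multiplied, and they survive taking maxima over $N^{O(1)}$ terms.

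Until Section \ref{subsec5.3} we replace $g(k)$ by $E(g(k)|\cF_{k-\ell,k+\ell})$, keeping the same notation. The new sequence obeys the first two conditions in (\ref{2.1}). Its mixed moments of any fixed order differ from the original ones by $O(N^{-\infty})$.

Random elements will be called \emph{nearly independent} if their joint law has a density $1+O(N^{-\infty})$, uniformly, with respect to the product of their laws. By (\ref{2.2}) this is so for up to $2N$ groups of variables $g(k)$ whose indices lie in intervals at mutual distance at least $3\ell$. It remains so if independent auxiliary variables are added to the groups.

For $x\in\cT$ put $\|x\|=\sum_i|x^{(i)}|$, so that $\|xy\|\le\|x\|\|y\|$. The \emph{dilation} by $z>0$ is the automorphism $x\mapsto\sum_iz^ix^{(i)}$. Let $z\ell$ be small, and let $w$ be a product of at most $3\ell+1$ dilated factors $g(k)$ or $r(t)$. Then the levels of $w-1$ and $w^{-1}-1$ have deterministic bounds whose sum is at most $C\ell z$. We record this as
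\begin{equation}\label{3.1}
w^{\pm1}=1+O(\ell z).
\end{equation}

\begin{lemma}\label{lem3.1}
Let $A$ be an interval with $1\le|A|\le2N$, and let $q\ge2$.

(i) For fixed $i$ and nonrandom $w_k$,
\[
\sum_{k\in A}w_k(g^{(i)}(k)-Eg^{(i)}(k))\prec|A|^{1/2}\max_k|w_k|.
\]

(ii) $\|g_A^{(i)}\|_q\le C_q(C\ell|A|^{1/2})^i$ for all $i$.

(iii) $\|\sup_{s\le t}|\bfW^{(i)}(s)|\|_q\le(C_q\sqrt t)^i$ for all $i$ and $t$.
\end{lemma}
\begin{proof}
For (i), split $A$ into residue classes modulo $3\ell$ and apply Hoeffding's inequality to each class. Part (iii) follows by induction from the Burkholder--Davis--Gundy inequality in Hilbert space.

For (ii), dilate by $z=c'/(\ell|A|^{1/2})$ with $c'$ small. Let $y_k$ be the product of the factors in $A$ with index less than $k$. Put $f(y)=(\sum_i|y^{(i)}|^2)^{q/2}$, so that $f(yx)\le f(y)\|x\|^q$. Taylor's formula gives
\[
f(y_{k+1})\le f(y_k)+zDf(y_k)(y_k\xi(k))+C_qz^2f(y_k).
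\]
By (\ref{3.1}), replacing $y_k$ by $y_{k-3\ell}$ in the middle term costs at most $C_q\ell z^2f(y_k)$. After this replacement its expectation is $O(N^{-\infty})Ef(y_k)$, since $\xi(k)$ is centered and nearly independent of $y_{k-3\ell}$. Hence $Ef(y_{k+1})\le(1+C_q/|A|)Ef(y_k)$. So $Ef$ is bounded at the end of $A$, which gives (ii).
\end{proof}

\subsection{Overlaps of two series}
Here tensors may be complex. For tensors $x,y$ of orders $j,k$, let $x\cdot y$ be the tensor of order $|j-k|$ obtained by the bilinear contraction of the last $\min(j,k)$ indices of $x$ with those of $y$. Then $x\cdot y=y\cdot x$ and $|x\cdot y|\le|x||y|$.

Let $\cB$ be the space of arrays $X=(X_{jk})_{j,k\ge0}$, where $X_{jk}$ is a tensor of order $|j-k|$, with the norm $\|X\|=\sup|X_{jk}|$. The \emph{overlap} of two series is the array $[x,y]_{jk}=x^{(j)}\cdot y^{(k)}$. For random series put $\tn x=\sup_j\|x^{(j)}\|_2$. The Cauchy--Schwarz inequality gives
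\begin{equation}\label{3.2}
\|E[x,y]\|\le\tn x\,\tn y,\qquad\|E[x,\bar x]\|=\tn x^2.
\end{equation}

For tensors $a,b$ of orders $i,i'$, let $T(a,b)$ be the operator on $\cB$ which sends the entry $X_{jk}$ to the position $(j+i,k+i')$ by the rule
\[
X_{jk}\mapsto(a\otimes X_{jk})\cdot b\ \ \text{if }j\ge k,\qquad X_{jk}\mapsto a\cdot(b\otimes X_{jk})\ \ \text{if }j\le k.
\]
We say that it has degree $i+i'$, and we extend $T$ bilinearly to series. Then
\[
[ax,by]=T(a,b)[x,y],\quad T(a,b)T(a',b')=T(aa',bb'),\quad\|T(a,b)\|\le\|a\|\|b\|.
\]
The first identity follows by contracting the indices of $x$ and $y$ first. It implies the second, because an array with one nonzero entry is an overlap. With $e_1,\dots,e_d$ the standard basis, set
\[
\cN=\sum_{a,a'}\vs_{aa'}T(e_a,e_{a'}),\qquad\cL=\cN+T(\Gam,1)+T(1,\Gam).
\]
It\^o's formula, applied degree by degree, gives
\begin{equation}\label{3.3}
ET(\bfW(t),\bfW(t))=e^{t\cL}.
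\end{equation}
Since $\cL$ has degree two, $a_n=(\cL^n[1,1])_{nn}$ and $E|\bfW^{(n)}(t)|^2=a_nt^n/n!$.

\begin{lemma}\label{lem3.2}
For fixed $n\ge1$ and $1\le|A|\le2N$, the part of degree $2n$ of $ET(g_A,g_A)$ differs from $|A|^n\cL^n/n!$ by an operator of norm $\prec|A|^{n-1}$.
\end{lemma}
\begin{proof}
Let $B_i(k)$ be the part of degree $i$ of $T(g(k),g(k))$. We have to sum $E(B_{i_1}(k_1)\cdots B_{i_p}(k_p))$ over $k_1<\dots<k_p$ in $A$ and over positive $i_1,\dots,i_p$ with sum $2n$. Cut each configuration into clusters at the gaps of length at least $3\ell$. Up to $O(N^{-\infty})$ the expectation factorizes over the clusters, and a cluster of degree one gives zero. Configurations with fewer than $n$ clusters contribute $\prec|A|^{n-1}$.

The remaining configurations have $n$ clusters of degree two. Summing over the shapes of such a cluster starting at $k$ gives
\[
EB_2(k)+\sum_{1\le l<3\ell}EB_1(k)B_1(k+l)=\cL+O(N^{-\infty}),
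\]
by the definitions of $\vs$ and $\Gam$. There are $|A|^n/n!+O(\ell|A|^{n-1})$ choices of the starting points, and all but $O(\ell|A|^{n-1})$ of them allow all shapes.
\end{proof}

\subsection{Growth of the Brownian signature}
The operator $\cN$ multiplies a diagonal entry $X_{jj}$ by $\tau$. On any other entry it moves the last index to the front and applies $\vs$ to that index, which multiplies the norm by at most $\|\vs\|$. This difference between $\tau$ and $\|\vs\|$ is where $d\ge2$ enters. We thus have
\[
\cL=\cL'+\tau\cP,\qquad\|\cL'\|\le\rho,
\]
where $\cP$ moves each $X_{jj}$ to the position $(j+1,j+1)$ and annihilates the other entries. Also $\|\cL\|\le\tau+2|\Gam|$, whence $a_n\le(\tau+2|\Gam|)^n$. Projecting $\bfW^{(n)}(1)$ on the $n$-th Wiener chaos gives $a_n\ge\tau^n$.

Define a projection $\Pi$ of norm one on $\cB$ by
\[
(\Pi X)_{jk}=\tfrac12(X_{jk}+X_{kj})\ \ \text{if $j+k$ is even},\qquad(\Pi X)_{jk}=0\ \ \text{otherwise}.
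\]
Transposition of arrays conjugates $T(a,b)$ into $T(b,a)$. Therefore $\Pi$ commutes with $\cL$, and
\begin{equation}\label{3.4}
\Pi T(a,b)\Pi=\Pi T(b,a)\Pi.
\end{equation}
Parts of odd degree do not contribute to (\ref{3.4}).

\begin{lemma}\label{lem3.3}
If $\La>\rho$ and $a_n\le C\La^n$ for all $n$, then for $t\ge0$
\[
\|e^{t\cL}\|\le Ce^{\La t},\qquad\|e^{t\cL}(1-\Pi)\|\le2e^{\rho t}.
\]
\end{lemma}
\begin{proof}
Expand $(\cL'+\tau\cP)^n$ according to the first and last occurrences of $\cP$. Since $\cP\cL^k\cP=a_k\cP^{k+2}$, we get
\[
\|\cL^n\|\le\rho^n+n\tau\rho^{n-1}+\tau^2\sum_{i+k+i'=n-2}\rho^{i+i'}a_k\le C\La^n.
\]
The range of $1-\Pi$ is invariant under $\cL$ and consists of arrays with zero diagonal. On this range $\cL=\cL'$.
\end{proof}

\begin{lemma}\label{lem3.4}
Under (A) or (B), $a_n\La^{-n}$ has a positive finite limit for some $\La>\rho$.
\end{lemma}
\begin{proof}
We use the renewal argument familiar from pinning models \cite{Gia}. Put $s=\|\vs\|$ and $\gamma=|\Gam|$. The three summands of $\cL$ change $(j-k)/2$ by $0$, $1$ and $-1$. So $a_n$ is a sum over closed lazy walks on $\bbZ$. Diagonal entries are scalars, and hence the weight of a walk is the product of the weights of its excursions from zero. It follows that
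\[
\sum_{n\ge0}a_nx^n=\frac1{1-\tau x-F(x)},\qquad F(x)=\sum_{n\ge2}f_nx^n,
\]
where $f_n$ is the total weight of the excursions of length $n$.

Compare with the random walk which moves in each direction with probability $\gamma/\rho$ and stays put with probability $s/\rho$. Then $|f_n|\rho^{-n}$ is at most the probability that this walk leaves zero at once and first returns at time $n$. Thus $\sum|f_n|\rho^{-n}\le2\gamma/\rho$.

Under (A) we have $|1-\tau x|\ge\tau/\rho-1>|F(x)|$ on the circle $|x|=1/\rho$. By Rouch\'e's theorem the denominator has exactly one zero inside this circle, and that zero is simple. As $a_n>0$, it is positive. We take it to be $1/\La$.

Under (B) all weights are nonnegative. An excursion of length $n$ without lazy steps has weight $\gamma^n$, because $\Gam^{\otimes k}\cdot\Gam=\gamma^2\Gam^{\otimes(k-1)}$. These excursions alone have generating function $1-\sqrt{1-4\gamma^2x^2}$. Hence
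\[
\tau/\rho+F(1/\rho)\ge1+\big(\tau-\sqrt{s^2+4s\gamma}\,\big)/\rho>1.
\]
So $\tau x+F(x)=1$ at some $x=1/\La<1/\rho$. Since $\tau>0$, the aperiodic renewal theorem \cite[Ch.~XIII]{Fel} applies.
\end{proof}

\section{Strong approximation on one block}\label{sec4}

\begin{proposition}\label{prop4.1}
Fix $\al>0$, and let $M\le N$ be a power of two. There is a Brownian motion $\cW$ on $[0,M]$ with covariance $\vs$, which is a function of $\xi(0),\dots,\xi(M-1)$ and of an independent uniform variable, such that for every fixed $i\ge1$
\[
\max_{k\le M}|g^{(i)}_{[0,k)}-\bfW^{(i)}(k)|\prec N^\al M^{(i-1)/2}.
\]
The same holds, uniformly, for all translates of $[0,M)$.
\end{proposition}

Put $\sigma=N^{\al/2}$. For $x\in(\bbR^d)^M$ and a dyadic interval $J\subset[0,M)$ let
\[
S_J(x)=\sum_{k\in J}x_k,\qquad Q_J(x)=\sum_{k,l\in J,\ k<l}x_k\otimes x_l.
\]
For random $x,y$ we write $x\approx y$ if, for all dyadic $J$,
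\[
S_J(x)-S_J(y)\prec\sigma^2,\qquad Q_J(x)-Q_J(y)-E(Q_J(x)-Q_J(y))\prec\sigma^2|J|^{1/2}.
\]
This relation is transitive. With $\nabla x(k)=x(k+1)-x(k)$, our goal is $\xi\approx\nabla\cW$.

We will use the Gaussian Poincar\'e inequality combined with hypercontractivity \cite{Jan}. For a polynomial $f$ of bounded degree in a standard Gaussian vector they give
\begin{equation}\label{4.1}
\|f-Ef\|_q\le C_q\|\operatorname{grad}f\|_2.
\end{equation}

\subsection{Smoothing and interpolation}
For a dyadic interval $I$ with halves $I^-,I^+$ let $\chi_I=(1_{I^-}-1_{I^+})/|I|$. Add the constant function $\chi_*=1/M$, with $|*|=M$. These functions form an orthogonal basis of $\bbR^M$, and $|\chi_I|^2=1/|I|$. Set
\[
\zeta=\sigma\sum_I\omega_I\chi_I,
\]
where the $\omega_I$ are independent standard normal vectors in $\bbR^d$. Let $\eta(k)$ be further such vectors. Let $G$ be a centered stationary Gaussian sequence with the covariances of the original sequence $\xi$. Take all these objects independent of each other and of $\xi$, and put
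\[
X_t=t\xi+\sqrt{1-t^2}\,G+\nabla\eta+\zeta,\qquad0\le t\le1.
\]
The noise $\zeta$ is too weak to affect the iterated sums, but it makes the law of $X_t$ smooth at every site.

If $f(\vartheta)$ is the spectral density of $G$, then $G'=G+\nabla\eta$ has spectral density $f_1(\vartheta)=f(\vartheta)+|1-e^{i\vartheta}|^2$. This matrix function is smooth. Since $f(0)=\vs$ is invertible, $f_1\ge c_0$ for some $c_0>0$.

\begin{lemma}\label{lem4.2}
We have $X_1\approx\xi$, and $X_0\approx\nabla\cW$ for a suitable Brownian motion $\cW$.
\end{lemma}
\begin{proof}
Let $(x,y)$ be $(\xi,\nabla\eta+\zeta)$ or $(G',\zeta)$. The covariance operator of $y$ has norm at most $C\sigma^2$. The sums of $y$ over intervals are $\prec\sigma$, since only $O(\log M)$ functions $\chi_I$ have a nonzero sum over a given interval. Conditioning on $y$ and using Lemma \ref{lem3.1}(i), or its Gaussian analogue, we see that the mixed terms in $Q_J(x+y)$ are $\prec\sigma|J|^{1/2}$. By (\ref{4.1}), $Q_J(y)-EQ_J(y)\prec\sigma^2|J|^{1/2}$. Thus $X_1\approx\xi$ and $X_0\approx G'$.

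Realize $G'$ as a moving average of $\nabla\cW$ with the smooth transfer function $f_1^{1/2}\vs^{-1/2}$. This function is the identity at zero. So $G'=\nabla\cW+\nabla v$, where $v$ is a moving average of $\nabla\cW$ with summable coefficients. For $J=[a,b)$,
\[
Q_J(G')-Q_J(\nabla\cW)=\sum_{k\in J}\big((v_k-v_a)\otimes G'_k+\nabla\cW(k)\otimes(v_b-v_{k+1})\big).
\]
The terms containing $v_a$ and $v_b$ sum to $\prec|J|^{1/2}$. So do the other terms after centering, by (\ref{4.1}). Also $S_J(\nabla v)\prec1$. Hence $G'\approx\nabla\cW$.
\end{proof}

It remains to couple the laws of $X_0$ and $X_1$. Since $f_1\ge c_0$, we can write in law $X_t=Z+X'$ with independent summands. Here $X'$ is the sum of $t\xi$ and an independent centered Gaussian vector with bounded covariance operator. The vector $Z$ is centered Gaussian with covariance
\[
\cC=c_0(1-t^2)+\operatorname{Cov}\zeta.
\]
The eigenvalue of $\cC$ on $\chi_I$ is $\lambda_{|I|}/|I|$, where $\lambda_L=c_0(1-t^2)L+\sigma^2$. In particular,
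\begin{equation}\label{4.2}
\|\cC\|\le C\sigma^2,\qquad\frac L{\lambda_L}\le\kappa(t):=\frac M{\lambda_M}=\|\cC^{-1}\|,\qquad\int_0^1\kappa(t)dt\prec1.
\end{equation}

Put $U=\cC^{-1}Z$. Gaussian integration by parts gives
\begin{equation}\label{4.3}
E\,\partial_{w_1}\cdots\partial_{w_n}\phi(x+Z)=E\big(\phi(x+Z):\!\langle U,w_1\rangle\cdots\langle U,w_n\rangle\!:\big),
\end{equation}
where the colons denote the Wick product. Let $\bar U_I$ be the average of $U$ over a dyadic interval $I$. Since $1_I/|I|=\chi_*+\sum_{I'\supsetneq I}\pm\chi_{I'}$, each coordinate of $\bar U_I$ has variance at most
\begin{equation}\label{4.4}
(1+\log_2M)/\lambda_{|I|}.
\end{equation}

\subsection{A local expansion}
The next lemma is a form of the cumulant expansion for locally dependent variables; compare \cite{EKS} and \cite{LA}. We write $\partial_{k,a}$ for the derivative in the $a$-th coordinate at the site $k$. Fix an integer $P\ge3$ such that $\sigma^P\ge N^4$.

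\begin{lemma}\label{lem4.3}
For each pair $(k,a)$ and all smooth compactly supported $\phi$,
\begin{multline*}
E(\xi_a(k)\phi(X_t))-t\sum_{l,a'}E(G_a(k)G_{a'}(l))\,E\partial_{l,a'}\phi(X_t)\\
=\sum_{2\le|\beta|<P}c_\beta t^{|\beta|}E\partial^\beta\phi(X_t)+E(\varrho_{k,a}\phi(X_t)).
\end{multline*}
The multi-indices $\beta$ involve only sites within distance $3P\ell$ of $k$. The numbers $c_\beta$ depend on $(k,a)$ and satisfy $c_\beta\prec1$. The remainder $\varrho_{k,a}$ is a Borel function of $(t,X_t)$, and $\varrho_{k,a}\prec N^{-3}$.
\end{lemma}
\begin{proof}
Call a linear functional of $\phi$ negligible if it is bounded by $C_pN^{-3}\|\phi(X_t)\|_p$ for every $p>1$. Let
\[
\hat\phi(y)=E\phi(X_t-t\xi+ty),\qquad\mu(y)=\|\phi(X_t-t\xi+ty)\|_p.
\]
Suppose that $y'$ differs from $y$ at $O(\ell)$ sites, by at most $K$ at each. By (\ref{4.4}) the Cameron--Martin norm of $y'-y$ relative to $Z$ is bounded. So (\ref{4.3}), the Cameron--Martin formula and H\"older's inequality give
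\begin{equation}\label{4.5}
|\partial^\beta\hat\phi(y')|\le C_p(\ell/\sigma)^{|\beta|}\mu(y),\qquad|\beta|\le P.
\end{equation}
Note also that $E\mu(\xi)\le\|\phi(X_t)\|_p$.

Let $|\beta|=n\le P$. Let $A$ be a function of the $\xi(l)$ with $|l-k|\le3n\ell$, bounded by a fixed power of $\ell$. We claim that, up to a negligible term,
\begin{equation}\label{4.6}
E(A\,\partial^\beta\hat\phi(\xi))=\sum_{|\beta'|<P-n}c'_{\beta'}E\partial^{\beta+\beta'}\hat\phi(\xi).
\end{equation}
Here the $\beta'$ involve only sites within $3P\ell$ of $k$, $c'_{\beta'}\prec1$, and $c'_0=EA$ if $n<P$.

We argue by downward induction on $n$. For $n=P$ the left side is negligible by (\ref{4.5}). For $n<P$, let $\xi^\circ$ be $\xi$ with zeros at the sites $|l-k|\le3(n+1)\ell$. The variable $\tilde A=A-EA$ is nearly independent of $\xi^\circ$. Hence $E(\tilde A\,\partial^\beta\hat\phi(\xi^\circ))$ is negligible. Expand $\partial^\beta\hat\phi(\xi^\circ)$ around $\xi$. The Taylor remainder contains derivatives of order $P$ and is negligible by (\ref{4.5}). So, up to a negligible term,
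\[
E(\tilde A\,\partial^\beta\hat\phi(\xi))=-\sum_{0<|\beta'|<P-n}\frac1{\beta'!}E\big(\tilde A\,(\xi^\circ-\xi)^{\beta'}\partial^{\beta+\beta'}\hat\phi(\xi)\big).
\]
The induction hypothesis applies to every term on the right, and (\ref{4.6}) follows.

Now take $n=0$ and $A=\xi_a(k)$. Then $c'_0=0$. The last display shows that the coefficients of first order are $E(\xi_a(k)\xi_{a'}(l))$, $|l-k|\le3\ell$. Up to a negligible term they can be replaced by the covariances of $G$, with $l$ unrestricted. Also $E\partial^\beta\hat\phi(\xi)=t^{|\beta|}E\partial^\beta\phi(X_t)$. This proves the stated identity with a negligible remainder.

By (\ref{4.3}) this remainder equals $E(\Xi\phi(X_t))$ for a polynomial $\Xi$ in $\xi$ and $U$. Take $\varrho_{k,a}=E(\Xi|X_t)$, which is a continuous function of $(t,X_t)$. The bound on its moments follows by duality.
\end{proof}

\subsection{The transport}
\begin{lemma}\label{lem4.4}
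The laws of $X_0$ and $X_1$ have a coupling $(Y_0,Y_1)$ with $Y_0\approx Y_1$.
\end{lemma}
\begin{proof}
Let $f$ be smooth with compact support. By Gaussian integration by parts in $G$, the derivative $\frac d{dt}Ef(X_t)$ is the sum over $(k,a)$ of the left sides in Lemma \ref{lem4.3}, with $\phi=\partial_{k,a}f$. Apart from the remainders, it is therefore a combination of terms
\[
E\,\partial_{k_1,a_1}\cdots\partial_{k_p,a_p}f(X_t),\qquad3\le p\le P,
\]
with sites within $O(\ell)$ of each other and with coefficients $\prec1$.

For $L=1,2,4,\dots,M$ let $\partial^L_{k,a}$ be the derivative in the direction $e_a1_I/|I|$, where $I$ is the dyadic interval of length $L$ containing $k$. Then
\[
\partial^1_{k,a}=\partial_{k,a},\qquad\partial^{L/2}_{k,a}-\partial^L_{k,a}=\pm\partial_{e_a\chi_I},\qquad\partial^M_{k,a}=\partial_{e_a\chi_*}.
\]
Telescope each product of derivatives as
\[
\prod\partial^1=\prod\partial^M+\sum_{L\ge2}\Big(\prod\partial^{L/2}-\prod\partial^L\Big).
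\]
Each bracket is a sum of $p$ products. Each of these has one factor $\pm\partial_{e_a\chi_I}$ with $|I|=L$, and $p-1\ge2$ factors $\partial^L$ or $\partial^{L/2}$. Integrate the latter by parts using (\ref{4.3}), and do the same with all factors but one in $\prod\partial^M$. We obtain
\begin{equation}\label{4.7}
\frac d{dt}Ef(X_t)=E\,Df(X_t)V_t,\qquad V_t=\sum_Ic_I\chi_I+\varrho.
\end{equation}
Each coordinate of $c_I\in\bbR^d$ is a linear combination of Wick products, with nonrandom coefficients whose absolute values sum to $\prec|I|$. Each product has between $2$ and $P-1$ factors. These are coordinates of averages $\bar U_{I'}$, where $|I'|\in\{|I|/2,|I|\}$ and $I'$ is within $O(\ell)$ of $I$. By (\ref{4.4}) and (\ref{4.2}),
\begin{equation}\label{4.8}
c_I\prec|I|/\lambda_{|I|}\le\kappa(t),\qquad\partial c_I/\partial U_k\prec\lambda_{|I|}^{-1/2}.
\end{equation}

By (\ref{4.7}) the laws of $X_t$ solve the continuity equation with the velocity field $v_t(x)=E(V_t|X_t=x)$. They depend continuously on $t$, and $\int_0^1E|v_t(X_t)|^2dt<\infty$. Under these conditions the superposition principle \cite[Theorem 8.2.1]{AGS} provides a random absolutely continuous path $Y_t$ which has the law of $X_t$ for each $t$ and satisfies $\dot Y_t=v_t(Y_t)$. By Jensen's inequality, for every polynomial map $\Phi$,
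\[
\|\Phi(Y_1)-\Phi(Y_0)\|_q\le\int_0^1\|D\Phi(X_t)V_t\|_q\,dt.
\]
In view of (\ref{4.2}) it is enough to prove
\begin{equation}\label{4.9}
S_J(V_t)\prec1+\kappa(t),\qquad DQ_J(X_t)V_t\prec\sigma(1+\kappa(t))|J|^{1/2}.
\end{equation}

The remainder $\varrho\prec N^{-3}$ clearly satisfies these bounds, so we omit it from $V_t$. By (\ref{4.8}) the sums of $V_t$ over all intervals are $\prec\kappa(t)$. This gives the first bound. For the second we consider $\sum_{k<l}V_t(k)\otimes X_t(l)$, summed over $J$; the other half of $DQ_J$ is treated in the same way. Recall that $X_t=Z+X'$, and that $V_t$ is now a function of $Z$. Conditioning on $Z$ shows that $X'$ contributes $\prec\kappa(t)|J|^{1/2}$.

It remains to consider the contribution of $Z$. There are $O(\log M)$ indices $I$ for which $\chi_I$ is a nonzero constant on $J$. Each gives $c_I$ times a sum of the $Z_l$, $l\in J$, with nonrandom weights bounded by one. This is $\prec\kappa(t)\sigma|J|^{1/2}$. The intervals $I\subset J$ of a given length $L$ contribute
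\[
\Theta=\sum_Ic_I\otimes\sum_lw_I(l)Z_l,\qquad w_I(l)=\sum_{k<l}\chi_I(k).
\]
The function $w_I$ is supported in $I$ and bounded by one. We have $E\Theta=0$, because $c_I$ lies in the Wiener chaoses of order at least two.

Apply (\ref{4.1}) to $\Theta$ as a polynomial in the standard Gaussian vector $\cC^{-1/2}Z=\cC^{1/2}U$. Differentiating the explicit factors $Z_l$ gives a vector of length
\[
\prec\|\cC\|^{1/2}\kappa(t)|J|^{1/2}\prec\sigma\kappa(t)|J|^{1/2}.
\]
Next we differentiate the $c_I$. Sums of $Z$ over subintervals of $I$ are $\prec\lambda_L^{1/2}$. Since $\sum_k|\chi_I(k)|=1$, also $\sum_lw_I(l)Z_l\prec\lambda_L^{1/2}$. Each $U_k$ enters $\prec1$ of the coefficients $c_I$ with $|I|=L$. So by (\ref{4.8}) the derivative in $U_k$ is $\prec1$, and it vanishes for all but $\prec|J|$ sites $k$. This part of the gradient has length
\[
\prec\|\cC^{-1}\|^{1/2}|J|^{1/2}=\kappa(t)^{1/2}|J|^{1/2}.
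\]
Summing over the $O(\log M)$ values of $L$ we obtain (\ref{4.9}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop4.1}]
Glue the couplings of Lemmas \ref{lem4.2} and \ref{lem4.4} to get $\xi\approx\nabla\cW$. Then realize the conditional law of $\cW$ given $\xi(0),\dots,\xi(M-1)$ by means of an independent uniform variable. For $J=[a,b)$ write $\bfW_J=\bfW(a,b)$. We claim that for dyadic $J$ and fixed $i$
\begin{equation}\label{4.10}
g_J^{(i)}-\bfW_J^{(i)}\prec\sigma^2|J|^{(i-1)/2}.
\end{equation}

For $i=1$ this is contained in $\xi\approx\nabla\cW$. For $i=2$, note that $Eg_J^{(2)}=|J|\Gam+O(1)=E\bfW_J^{(2)}+O(1)$. After centering, the differences $g_J^{(2)}-Q_J(\xi)$ and $\bfW_J^{(2)}-Q_J(\nabla\cW)$ are $\prec|J|^{1/2}$. This follows from Lemma \ref{lem3.1}(i) for the first and from independence for the second. So (\ref{4.10}) holds for $i=2$.

For $i\ge3$ we use induction, as in Lyons' extension theorem \cite{Lyo}. Repeated halving gives
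\[
g_J^{(i)}=\sum_{k\in J}g^{(i)}(k)+\sum_{I\subset J,\,|I|\ge2}\ \sum_{0<i'<i}g_{I^-}^{(i')}\otimes g_{I^+}^{(i-i')},
\]
and the same identity holds for $\bfW_J$. By Lemma \ref{lem3.1} and the induction hypothesis, the difference is
\[
\prec|J|+\sigma^2\sum_{I\subset J}|I|^{(i-1)/2}\prec\sigma^2|J|^{(i-1)/2}.
\]
Finally, each $[0,k)$ is a union of $O(\log M)$ dyadic intervals. Multiplying over them and using Lemma \ref{lem3.1} again completes the proof.
\end{proof}

\section{Iterated sums and integrals of growing order}\label{sec5}

\subsection{The coupling}
Put $\al=\ve/3$. Let $M$ be the largest power of two not exceeding $N^{1-\al}/\nu$, and let $m=M+3\ell$. The $b$-th \emph{block} is $[bm,(b+1)m)$, for $0\le b\le N/m$. Its \emph{core} consists of its first $M$ sites.

On each core apply Proposition \ref{prop4.1}, with a separate uniform variable. Use this variable also to continue the Brownian increments independently to the end of the block. Let $\cG_b$ be generated by this variable and by the $g(k)$ in the core. The $\cG_b$ are nearly independent. So the concatenation $\cW$ of the Brownian pieces has a law with density $1+O(N^{-\infty})$ with respect to Wiener measure. We will correct it to an exact Brownian motion at the end.

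This construction does not depend on $j$. Now fix $j\le\nu$ and set
\[
z=\Big(\frac j{\La N}\Big)^{1/2},\qquad u=z^2m,\qquad\delta=N^{2\al}z.
\]
Then $u\le CN^{-\al}$. From here on all series are dilated by $z$, and all levels above $\nu$ are discarded. Arrays are restricted to indices at most $\nu$. This respects products and does not increase norms.

For $t\in[bm,(b+1)m]$ put
\[
g_b(t)=g_{[bm,[t])}\,r(t),\qquad h_b(t)=\bfW(bm,t).
\]
Let $g_b,h_b$ be their values at $t=(b+1)m$, and let $\Delta_b=g_b-h_b$. By scaling and (\ref{3.3}), $ET(h_b,h_b)=e^{u\cL}$.

We write $x=O_b(\eta)$ if there are $\cG_b$-measurable variables $A_i\ge|x^{(i)}|$ with $\|\sum_iA_i\|_q\le C_q\eta$ for all $q$. For a family $x(t)$ the same $A_i$ must serve for all $t$. Such bounds multiply. If $x=O_b(\eta)$ and the majorants $A_i$ are nearly independent of $y$, then
\begin{equation}\label{5.1}
\tn{xy}+\tn{yx}\le C\eta\tn y.
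\end{equation}
Indeed, the $n$-th level of either product is at most $\sum_iA_i|y^{(n-i)}|$. The same argument applies to majorants depending on two consecutive cores, and it allows a supremum over $t$ inside the $L^2$ norm.

\begin{lemma}\label{lem5.1}
We have $h_b(t)=1+O_b(\sqrt u)$ and $g_b(t)-h_b(t)=O_b(\delta)$. Moreover,
\[
\|ET(\Delta_b,h_b)\|\le C\delta\sqrt u,\qquad\|\Pi\,ET(\Delta_b,h_b)\Pi\|\le C\delta^2,
\]
and the same bounds hold for $T(h_b,\Delta_b)$.
\end{lemma}
\begin{proof}
The first assertion follows from Lemma \ref{lem3.1}(iii). Let $i_0=[6/\al]+1$, and consider first the integer times $k\in[bm,bm+M]$. For $i\le i_0$, Proposition \ref{prop4.1} bounds the $i$-th level of $g_b(k)-h_b(k)$, uniformly in $k$, by $\prec N^\al zu^{(i-1)/2}$. By Lemma \ref{lem3.1} the levels above $i_0$ contribute $\prec mu^{i_0/2}\le Cz^2$ in total. Thus $g_b(k)-h_b(k)=O_b(\delta)$, and its part in levels at least two is $O_b(\delta\sqrt u)$.

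Any other time $t$ in the block is reached from such a $k$ by one more factor. For $g_b$ this factor obeys (\ref{3.1}), and for $h_b$ it obeys Lemma \ref{lem3.1}(iii) on an interval of length at most $3\ell$. In both cases its first level is $\prec z$ and its higher levels sum to $\prec z^2$, with $\cG_b$-measurable majorants uniform in $t$. So both bounds persist for all $t$.

Since $\Delta_b^{(0)}=0$ and $E\Delta_b^{(1)}=0$,
\[
ET(\Delta_b,h_b)=ET(\Delta_b-\Delta_b^{(1)},1)+ET(\Delta_b,h_b-1).
\]
This has norm at most $C\delta\sqrt u$. Next, by (\ref{3.4}),
\[
2\Pi\,ET(\Delta_b,h_b)\Pi=\Pi\big(ET(g_b,g_b)-e^{u\cL}\big)\Pi-\Pi\,ET(\Delta_b,\Delta_b)\Pi.
\]
The last term has norm at most $C\delta^2$. In the first term only even degrees $2n$ contribute. By Lemma \ref{lem3.2}, each $n\le i_0$ gives $\prec z^{2n}m^{n-1}\le z^2$. By Lemma \ref{lem3.1} the higher degrees give $\prec u^{i_0}\le Cz^2$ in total. The assertions about $T(h_b,\Delta_b)$ follow by transposition.
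\end{proof}

\subsection{Amplifying the error}
Let $c_1\in(0,1]$ be a small constant, to be chosen below. Put
\[
\omega=c_1m/N,\qquad R=\sqrt\omega/\delta,\qquad p_n=(1+un)^{-1/2}.
\]
Then $R\delta\le1$ and $\omega/u=c_1\La/j\le c_1\La$. Also
\[
R^2=c_1\La mN^{-4\al}/j\ge\tfrac12c_1\La N^{2\ve-5\al}\to\infty,
\]
so we may assume $R\ge2$. For complex $\theta$ set $g_b^\theta=h_b+\theta\Delta_b$. The next proposition says that a product keeps its Brownian size even when all the coupling errors are multiplied by $R$.

\begin{proposition}\label{prop5.2}
If $c_1$ is small enough, then for $|\theta|\le R$ and any $n$ consecutive blocks
\[
\tn{g_b^\theta g_{b+1}^\theta\cdots g_{b+n-1}^\theta}^2\le Ce^{\La un}p_n.
\]
\end{proposition}
\begin{proof}
Fix the last block. Let $G_n$ be the product of the last $n$ factors, and let $X_n=E[G_n,\bar G_n]$. Thus $X_0=[1,1]$ and $\|X_n\|=\tn{G_n}^2$. Put $X_{-1}=0$. Constants in this proof do not depend on $c_1$.

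\emph{Step 1: a recursion.} Let $b$ be the first block of $G_n$. We claim that
\begin{equation}\label{5.2}
X_n=(e^{u\cL}+\cE_n)X_{n-1}+D_n,\qquad\|D_n\|\le C\omega(\|X_{n-1}\|+\|X_{n-2}\|),
\end{equation}
where $\cE_n=\theta ET(\Delta_b,h_b)+\bar\theta ET(h_b,\Delta_b)$.

Expand $X_n$ using $G_n=(h_b+\theta\Delta_b)G_{n-1}$. Since $\cG_b$ is nearly independent of $G_{n-1}$, the term containing $h_b$ twice equals $e^{u\cL}X_{n-1}$ up to $O(N^{-\infty})\|X_{n-1}\|$. By (\ref{3.2}) and (\ref{5.1}), the term containing $\Delta_b$ twice has norm at most $CR^2\delta^2\|X_{n-1}\|$. For $n=1$ this proves the claim.

For $n\ge2$ the mixed terms need care, because $\Delta_b$ and $G_{n-1}$ are dependent. Let $\tilde g$ be $g_{b+1}$ with its first $3\ell$ factors removed, and put $\tilde G=\tilde gG_{n-2}$. Then $\tilde G$ is nearly independent of the pair $(\Delta_b,h_b)$. By (\ref{3.1}) and Lemma \ref{lem5.1},
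\[
g_{b+1}^\theta-\tilde g=(\theta-1)\Delta_{b+1}+g_{b+1}-\tilde g=O_{b+1}(R\delta),
\]
and both $g_{b+1}^\theta$ and $\tilde g$ are $O_{b+1}(1)$. The $\sigma$-algebra $\cG_b\vee\cG_{b+1}$ is nearly independent of $G_{n-2}$. So (\ref{3.2}) and (\ref{5.1}) show that the following holds up to errors of norm at most $CR\delta^2\|X_{n-2}\|$:
\begin{align*}
E[\Delta_bG_{n-1},h_b\bar G_{n-1}]&\simeq E[\Delta_b\tilde G,h_b\bar{\tilde G}]\simeq ET(\Delta_b,h_b)\,E[\tilde G,\bar{\tilde G}]\\
&\simeq ET(\Delta_b,h_b)X_{n-1}.
\end{align*}
The other mixed term is treated in the same way. Multiplying by $|\theta|\le R$ gives (\ref{5.2}).

\emph{Step 2: solving the recursion.} Put $\cM=e^{u(\cL-\La)}$ and $Y_n=e^{-\La un}X_n$. Then
\[
Y_n=\cM^nX_0+\sum_{k=1}^n\cM^{n-k}F_k,\qquad F_k=e^{-\La u}\cE_kY_{k-1}+e^{-\La uk}D_k.
\]
By Lemma \ref{lem3.3}, $\|\cM^n\|\le C$ and $\|\cM^n(1-\Pi)\|\le2e^{-(\La-\rho)un}$. We have $\Pi X_0=X_0$. By (\ref{3.2}), (\ref{3.3}) and the bound on $a_i$,
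\[
\|\cM^nX_0\|\le C\max_ie^{-\La un}\frac{(\La un)^i}{i!}\le Cp_n.
\]

Let $y$ and $y_-$ be the maxima of $\|Y_n\|/p_n$ and of $\|(1-\Pi)Y_n\|/p_n$ over the possible values $n\le2N/m$. Both are finite. Lemma \ref{lem5.1} gives $\|\cE_k\|\le C\sqrt{\omega u}$ and $\|\Pi\cE_k\Pi\|\le C\omega$. Since $\omega\le Cu$, it follows that
\[
\|F_k\|\le C\sqrt{\omega u}\,yp_k,\qquad\|\Pi F_k\|\le C(\omega y+\sqrt{\omega u}\,y_-)p_k.
\]
We also have the elementary bounds
\[
\sum_{k\le n}e^{-(\La-\rho)u(n-k)}p_k\le Cp_n/u,\qquad\sum_{1\le k\le n}p_k\le2np_n.
\]
Applying $1-\Pi$ to the formula for $Y_n$ we obtain $y_-\le C\sqrt{\omega/u}\,y\le C\sqrt{c_1}\,y$. Applying $\Pi$ we then obtain
\[
y\le y_-+C+C\frac Nm\big(\omega y+\sqrt{\omega u}\,y_-\big)\le C+C(\sqrt{c_1}+c_1)y.
\]
For small $c_1$ this gives $y\le C$.
\end{proof}

\subsection{Completing the proofs of the upper bounds}\label{subsec5.3}

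\begin{proof}[Proof of Theorem \ref{thm2.1}]
For $n\le N/m$ consider the polynomial $G(\theta)=g_0^\theta\cdots g_{n-1}^\theta$. By Cauchy's formula,
\[
G(1)-G(0)=\frac1{2\pi i}\oint_{|\theta|=R}\frac{G(\theta)\,d\theta}{\theta(\theta-1)}.
\]
Hence Proposition \ref{prop5.2} yields $\tn{G(1)-G(0)}^2\le CR^{-2}e^{\La un}p_n$.

For $t$ in the $n$-th block,
\[
\Sigma(t)-\bfW(t)=(G(1)-G(0))\,g_n(t)+G(0)(g_n(t)-h_n(t)).
\]
In the second term $G(0)$ is nearly independent of $\cG_n$. In the first term we split off the first $3\ell$ factors of $g_n(t)$ by (\ref{3.1}). This gives majorants of size $O(1)$ for $g_n(t)$ which are nearly independent of $G(1)-G(0)$. Now apply (\ref{5.1}), with the supremum over the block, and use $\delta\le1/R$. Summing over the blocks and recalling that $\La uN/m=j$, we get
\begin{equation}\label{5.3}
E\sup_{t\le N}|\Sigma^{(j)}(t)-\bfW^{(j)}(t)|^2\le\frac C{R^2}\sum_{n\le N/m}e^{\La un}p_n\le\frac C{R^2u}\,\frac{e^j}{\sqrt j}.
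\end{equation}
Here
\[
\frac1{R^2u}=\frac{N^{1+4\al}}{c_1m^2}\le C\nu^2N^{2\ve-1}.
\]
Removing the dilation and normalizing multiplies (\ref{5.3}) by $(z^2N)^{-j}=(\La/j)^j$. By Stirling's formula we obtain (\ref{2.3}). It remains to undo two modifications.

\emph{The original sequence.} Denote it by $g^\circ(k)$, so that $\|g^\circ(k)-g(k)\|\le\eta_N$ for a nonrandom $\eta_N=O(N^{-\infty})$. By (\ref{3.1}), deleting the last $3\ell$ factors of $g_A$, or all of them if there are fewer, changes $\|g_A\|$ by a factor of at most two. So for disjoint intervals $A_0,\dots,A_p$ in $[0,N]$ near independence gives
\[
E\prod_i\|g_{A_i}\|^2\le C^{p+1}\prod_iE\|g_{A_i}\|^2.
\]
Every interval consists of whole blocks and at most two parts of blocks. Use Proposition \ref{prop5.2} with $\theta=1$ for the former and Lemma \ref{lem3.1}(ii) for the latter. This gives $E\|g_A\|^2\le CN^2e^{\La z^2|A|}$.

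Now expand $g^\circ_{[0,k)}$ according to the $p$ sites at which $g^\circ-g$ is chosen. Since $\La z^2N=j$, for $k\le N$ we find
\[
\big(E\|g^\circ_{[0,k)}-g_{[0,k)}\|^2\big)^{1/2}\le e^{j/2}\sum_{p\ge1}(N\eta_N)^p(CN)^{p+1}=O(N^{-\infty})e^{j/2}.
\]
Summing over $k$ and using $\|r(t)\|\le2$, we see that (\ref{5.3}) holds for the original sequence too.

\emph{The Brownian motion.} Couple $\cW$ maximally with an exact Brownian motion $\cW'$. On the event $\{\cW\ne\cW'\}$ the law of each of them is dominated by $O(N^{-\infty})$ times Wiener measure. For an exact Brownian motion, Doob's inequality and the defining equation give
\[
E\sup_{t\le1}|\bbW_N^{(j)}(t)|^2\le Cj^2\La^j/j!.
\]
So passing from $\cW$ to $\cW'$ adds only $O(N^{-\infty})\La^j/j!$ to (\ref{2.3}). The new coupling is still the same for all $j\le\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.2}]
Take $\La$ from Lemma \ref{lem3.4}. Since all $a_j$ are positive, $\La^j/j!\le CE|\bbW_N^{(j)}(1)|^2$ for all $j$. Thus (\ref{2.3}) implies (\ref{1.1}).
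\end{proof}

\section{Lower bounds}\label{sec6}

\begin{proof}[Proof of Theorem \ref{thm2.3}]
(i) Distinct terms of $\Sigma^{(\nu)}(N)$ are orthogonal, and $\Gam=0$. Therefore
\[
\frac{E|\bbS_N^{(\nu)}(1)|^2}{E|\bbW_N^{(\nu)}(1)|^2}=\frac{N^{-\nu}\binom N\nu\tau^\nu}{\tau^\nu/\nu!}\le e^{-\nu(\nu-1)/2N}.
\]
The triangle inequality in $L^2$ gives the assertion.

(ii) Here $\bbS_N^{(\nu)}(1)=S^\nu/\nu!$ with $S=N^{-1/2}\sum_{0\le k<N}\xi(k)$. Likewise $\bbW_N^{(\nu)}(1)=W^\nu/\nu!$ with $W$ standard normal. On the circle $w=\sqrt{2\nu}\,e^{i\vartheta}$ we have, uniformly in $\vartheta$,
\[
Ee^{wS}=\exp\Big(\frac{w^2}2+\frac{\varkappa w^3}{6\sqrt N}+O\Big(\frac{\nu^2}N\Big)\Big)=e^{w^2/2}\big(\exp(be^{3i\vartheta})+o(1)\big),
\]
where $b=\varkappa(2\lambda)^{3/2}/6$. By Cauchy's formula, $ES^{2\nu}/EW^{2\nu}$ is the integral of the last factor against the complex measure
\[
\frac{\nu!}{2\pi\nu^\nu}\exp(\nu e^{2i\vartheta}-2i\nu\vartheta)\,d\vartheta,\qquad0\le\vartheta<2\pi.
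\]
This measure has total mass one and is invariant under $\vartheta\mapsto\vartheta+\pi$. By Stirling's formula its total variation is bounded and concentrates at $0$ and $\pi$ modulo $2\pi$. So the ratio tends to $(e^b+e^{-b})/2$. The last assertion again follows from the triangle inequality.
\end{proof}

\end{document}
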